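\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}

\begin{document}

\title[Exponential spectra without densities]{Exponential spectra in $L^2(\mu)$ without Beurling densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Borel probability measure on $\R^d$. He, Lai and Lau proved that $\mu$ is of pure type whenever $L^2(\mu)$ has a frame of exponentials. We derive this from a single change of variable and Plancherel's theorem. No density theorem is used, and the support need not be compact. We also give a short proof of their theorem on the exponential Riesz bases and orthonormal bases of a convolution with a discrete measure.
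\end{abstract}

\maketitle

\section{Introduction}

In what follows, all measures are Borel probability measures on $\R^d$ unless otherwise stated. We write $e_t(x)=e^{2\pi i t\cdot x}$ and, for $f\in L^2(\mu)$,
$$
\widehat{f\mu}(t)=\langle f,e_t\rangle=\int f(x)e^{-2\pi i t\cdot x}\,d\mu(x).
$$
For a countable set $\Lambda\subset\R^d$, the system $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is a {\it Fourier frame} of $L^2(\mu)$ with bounds $A,B>0$ if
\begin{equation}\label{frame}
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\mu).
\end{equation}
A {\it Riesz basis} is the image of an orthonormal basis under a bounded invertible operator; equivalently, it is a frame which is also a basis [Chr]. As in [HLL], we call $\Lambda$ a {\it spectrum}, an {\it R-spectrum} or an {\it F-spectrum} of $\mu$ according as $E(\Lambda)$ is an orthonormal basis, a Riesz basis or a frame. The measure is then said to be {\it spectral}, {\it R-spectral} or {\it F-spectral}.

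\medskip

Much of the subject is concerned with the following question:

\smallskip

{\it What does the existence of such a system of exponentials force on the measure?}

\smallskip

\noindent For Lebesgue measure on a set, the question goes back to Fuglede [Fu] and Landau [Lan]. An absolutely continuous F-spectral measure has a density which is bounded above and away from zero on the set where it is positive ([L], [DL]). Among singular measures, the $1/4$-Cantor measure is spectral [JP1], while the $1/3$-Cantor measure has recently been shown to have no Fourier frame [DLT]. {\L}aba and Wang [{\L}aW] showed that a spectral measure cannot have both a discrete and a continuous part.

\medskip

The purpose of this note is to simplify the proofs of the two principal theorems of He, Lai and Lau [HLL]. The first is their law of pure types [HLL, Theorem 1.1], proved there for compactly supported measures.

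\begin{theo}\label{pure}
An F-spectral measure on $\R^d$ is either discrete with finitely many atoms, or singularly continuous, or absolutely continuous.
\end{theo}

The original proof separates the two continuous types by the lower Beurling density of $\Lambda$. This density is zero in the singular case, by the stability of Bessel sets under perturbation [DHSW]. It is positive in the absolutely continuous case, by Lai's theorem [L] and Landau's density theorem [Lan]. Fan [Fa] follows the same route over local fields, and Lev [Le] obtains further pure type phenomena by counting the points of $\Lambda$ in balls.

We do not estimate the size of $\Lambda$ in the continuous case at all. A change of variable shows that if $\widehat{f\mu}$ is square integrable for one nonzero $f\in L^2(\mu)$, then so is $\widehat\mu$ (Proposition \ref{exchange}). An absolutely continuous part supplies such an $f$, and the theorem follows. The theorem of Lai, which was an ingredient of the old proof, becomes a corollary.

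The change of variable is the one used by Kolountzakis [K, Theorem 2] to compare packings and tilings by two functions of equal integral. Testing \eqref{frame} on modulated functions is also a known device; Gabardo and Lai [GL1] and Lev [Le] use it to estimate the density and growth of $\Lambda$. What we add is to apply the first idea directly to the two inequalities produced by the second, allowing one of the integrals to be infinite. To our knowledge this proof of Theorem \ref{pure} is new.

\medskip

The second theorem, which the authors of [HLL] name as their main result, concerns convolutions [HLL, Theorem 1.5]. Let ${\mathcal Z}_\nu=\{t:\widehat\nu(t)=0\}$.

\begin{theo}\label{conv}
Let $\eta$ be supported on a finite set $\C\subset\Z$, let $\nu$ be a measure on $\R$, and let $\mu=\eta*\nu$.

{\rm (i)} If $\nu$ has an R-spectrum contained in $\Z$, then $\mu$ is R-spectral.

{\rm (ii)} If ${\mathcal Z}_\nu\subset\Z$, then $\mu$ is spectral if and only if $\eta$ and $\nu$ are both spectral.
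\end{theo}

In [HLL] it is also assumed that $\nu$ is supported in $[0,1]$, and in (ii) that $\nu$ is R-spectral; we need neither assumption. We keep two ideas from that paper: the frequency set in (i), and the splitting of a spectrum modulo $\Z$ in (ii). The simplification comes from working in $L^2(\eta\times\nu)$, where the exponentials are tensor products, as for the product measures in [JP2]. One argument then gives both (i) and the sufficiency in (ii). The necessity follows by inspecting orthogonal complements, without the Jorgensen--Pedersen criterion and the sums of $|\widehat\mu|^2$ used in [HLL]. For later work on the spectrality of the factors of a convolution, see [GL2] and [Z].

\medskip

We prove Theorem \ref{pure} in Section 2. Section 3 contains the one fact we need about discrete measures. In Section 4 we prove Theorem \ref{conv} and recover a singularly continuous measure which is R-spectral but not spectral.

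\section{Law of pure types}

We use Plancherel's theorem in the following form: a finite complex measure $\sigma$ satisfies $\widehat\sigma\in L^2(\R^d)$ if and only if $\sigma=h\,dx$ with $h\in L^2(\R^d)$, and then $\int|\widehat\sigma|^2=\int|h|^2$. (For the ``only if'' part, let $h$ be the inverse $L^2$ transform of $\widehat\sigma$. The tempered distributions $\sigma$ and $h\,dx$ have the same Fourier transform, so they coincide.)

\begin{prop}\label{exchange}
Let $\mu$ have a Fourier frame with bounds $A,B$. Then for all nonzero $f,g\in L^2(\mu)$,
\begin{equation}\label{main}
A\|f\|^2\int_{\R^d}|\widehat{g\mu}(t)|^2\,dt\ \le\ B\|g\|^2\int_{\R^d}|\widehat{f\mu}(t)|^2\,dt,
\end{equation}
where the integrals may be infinite.
\end{prop}

\begin{proof}
Put $F=|\widehat{f\mu}|^2$ and $G=|\widehat{g\mu}|^2$. Applying \eqref{frame} to $fe_t$ and to $ge_s$, we get
$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}F(\lambda-t),\qquad
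\sum_{\lambda\in\Lambda}G(\lambda-s)\le B\|g\|^2
$$
for all $s,t\in\R^d$. By Tonelli's theorem and the substitution $s=\lambda-t$,
\begin{align*}
A\|f\|^2\int G(t)\,dt&\le\sum_{\lambda\in\Lambda}\int F(\lambda-t)G(t)\,dt\\
&=\sum_{\lambda\in\Lambda}\int F(s)G(\lambda-s)\,ds\le B\|g\|^2\int F(s)\,ds.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
If $\mu$ has an atom $a$ of mass $p>0$, we argue as in [HLL]. Taking $f=\chi_{\{a\}}$ in \eqref{frame} gives $p^2\,\#\Lambda\le Bp$, so $\Lambda$ is finite. Since $E(\Lambda)$ is complete, $L^2(\mu)$ is finite dimensional, and hence $\mu$ has finite support.

It remains to show that if $\mu$ has a nonzero absolutely continuous part $\varphi\,dx$, then $\mu$ is absolutely continuous. Let $N$ be a Lebesgue null set carrying the singular part of $\mu$, and choose $M$ so large that $K=\{\varphi\le M\}\setminus N$ has $\mu(K)>0$. Then $\chi_K\mu=\chi_K\varphi\,dx$. By \eqref{main} with $f=\chi_K$ and $g=1$, and by Plancherel's theorem,
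$$
A\mu(K)\int|\widehat\mu(t)|^2\,dt\le B\int_K\varphi^2\,dx\le BM\mu(K).
$$
Thus $\widehat\mu\in L^2(\R^d)$, and $\mu$ is absolutely continuous.
\end{proof}

The same inequality gives Lai's theorem [L], with the constant found by Dutkay and Lai [DL].

\begin{coro}
If $\mu=\varphi\,dx$ has a Fourier frame with bounds $A,B$, then
$$
A\,\operatorname{ess\,sup}\varphi\le B\,\operatorname{ess\,inf}\varphi,
$$
both taken with respect to $\mu$. In particular, $\varphi$ is bounded above and away from zero $\mu$-almost everywhere.
\end{coro}

\begin{proof}
Let $a,b>0$ be such that $K=\{\varphi\le a\}$ and $L=\{\varphi\ge b\}$ have positive $\mu$-measure. By \eqref{main} with $f=\chi_K$ and $g=\chi_L$,
$$
Ab\,\mu(K)\mu(L)\le A\mu(K)\int_L\varphi^2\,dx\le B\mu(L)\int_K\varphi^2\,dx\le Ba\,\mu(K)\mu(L).
$$
Hence $Ab\le Ba$. Now take the supremum over $b$ and the infimum over $a$.
\end{proof}

\section{Discrete measures}

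The next statement is [HLL, Theorem 1.2]. Frequencies in arithmetic progression give it at once.

\begin{prop}\label{finite}
A measure $\eta$ with finite support $\C\subset\R^d$ is R-spectral.
\end{prop}

\begin{proof}
Let $k=\#\C$. Choose $\theta\in\R^d$ such that the numbers $z_c=e_\theta(c)$, $c\in\C$, are distinct; this excludes only countably many hyperplanes. The matrix $[e_{j\theta}(c)]=[z_c^{\,j}]$, with $c\in\C$ and $0\le j<k$, is an invertible Vandermonde matrix. So $\{e_{j\theta}:0\le j<k\}$ is a basis of the $k$-dimensional space $L^2(\eta)$, and hence a Riesz basis.
\end{proof}

\section{Convolutions}

Let $\mu=\eta*\nu$ be as in Theorem \ref{conv}. For $u\in L^2(\eta)$ and $v\in L^2(\nu)$, write $(u\otimes v)(c,x)=u(c)v(x)$. By the definition of convolution,
$$
U:L^2(\mu)\to L^2(\eta\times\nu),\qquad Uf(c,x)=f(c+x),
$$
is an isometry. Since $\C\subset\Z$, we have
\begin{equation}\label{tensor}
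Ue_\lambda=e_\lambda\otimes e_\lambda=e_s\otimes e_\lambda\qquad\text{whenever }\lambda\in s+\Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{conv}]
(i) Let $\Gamma\subset\Z$ be an R-spectrum of $\nu$, and let $S$ be any R-spectrum of $\eta$ (Proposition \ref{finite}). The points of $S$ are distinct modulo $\Z$, because $E(S)$ is linearly independent in $L^2(\eta)$. The map
$$
T:\bigoplus_{s\in S}L^2(\nu)\to L^2(\eta\times\nu),\qquad (v_s)_{s\in S}\mapsto\sum_{s\in S}e_s\otimes v_s,
$$
is bounded and invertible, since it acts by the invertible matrix $[e_s(c)]_{c\in\C,\,s\in S}$. In the summand indexed by $s$, take the Riesz basis $E(s+\Gamma)=e_sE(\Gamma)$. Together these form a Riesz basis of the direct sum, and by \eqref{tensor} its image under $T$ is $UE(S+\Gamma)$. In particular the isometry $U$ has dense range, so it is unitary. Therefore $E(S+\Gamma)$ is a Riesz basis of $L^2(\mu)$.

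\medskip

(ii) Suppose that $\eta$ and $\nu$ have spectra $S$ and $\Gamma$. After a translation we may assume $0\in\Gamma$, and orthogonality then gives $\Gamma\subset{\mathcal Z}_\nu\cup\{0\}\subset\Z$. In the proof of (i), $T$ is now unitary and each $E(s+\Gamma)$ is orthonormal. So $S+\Gamma$ is a spectrum of $\mu$.

Conversely, let $\Lambda$ be a spectrum of $\mu$. Put
$$
\Lambda_s=\Lambda\cap(s+\Z),\qquad S=\{s\in[0,1):\Lambda_s\ne\emptyset\}.
$$
For distinct $\lambda\in\Lambda_s$ and $\lambda'\in\Lambda_{s'}$, \eqref{tensor} gives
$$
0=\langle e_s,e_{s'}\rangle_{L^2(\eta)}\,\langle e_\lambda,e_{\lambda'}\rangle_{L^2(\nu)}.
$$
If $s=s'$, the first factor is $1$. If $s\neq s'$, the second factor is $\widehat\nu(\lambda'-\lambda)$, which is nonzero because $\lambda'-\lambda\notin\Z$. Hence $E(S)$ is orthonormal in $L^2(\eta)$, and each $E(\Lambda_s)$ is orthonormal in $L^2(\nu)$.

To see that these systems are complete, note first that
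\begin{equation}\label{perp}
u\otimes v\perp UE(\Lambda)\quad\Longrightarrow\quad u=0\ \text{ or }\ v=0.
\end{equation}
Indeed, since $E(\Lambda)$ is complete, such a $u\otimes v$ is orthogonal to every $Ue_t$; that is, $\widehat{u\eta}(t)\,\widehat{v\nu}(t)=0$ for all $t\in\R$. If $u\ne0$, the trigonometric polynomial $\widehat{u\eta}$ has isolated zeros, so the continuous function $\widehat{v\nu}$ vanishes identically and $v=0$.

If $u\perp E(S)$, then \eqref{perp} applies to $u\otimes1$, so $u=0$. If $s\in S$ and $v\perp E(\Lambda_s)$, then \eqref{perp} applies to $e_s\otimes v$, because $e_s\perp e_{s'}$ for $s'\neq s$; so $v=0$. Thus $S$ is a spectrum of $\eta$, and each $\Lambda_s$, $s\in S$, is a spectrum of $\nu$.
\end{proof}

\noindent{\bf Remark.} Section 5 of [HLL] states the theorem with $\eta$ supported in $q\Z$, and with $q\Gamma\subset\Z$ or $q{\mathcal Z}_\nu\subset\Z$, for a positive integer $q$. The dilation $x\mapsto x/q$ reduces these statements to Theorem \ref{conv}.

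\medskip

We finish with an instance of the construction in [HLL, Example 1.6].

\begin{example}
{\it There is a singularly continuous measure which is R-spectral but not spectral.}
\end{example}

\begin{proof}
Let $\nu$ be the $1/4$-Cantor measure with digits $\{0,2\}$. By [JP1], the finite sums $\sum_{j\ge0}\ell_j4^j$ with $\ell_j\in\{0,1\}$ form a spectrum of $\nu$, and this spectrum lies in $\Z$. Also $|\widehat\nu(t)|=\prod_{j\ge1}|\cos(2\pi t/4^j)|$, so ${\mathcal Z}_\nu\subset\Z$. The measure $\eta=\frac13\delta_0+\frac23\delta_1$ is not spectral, since $L^2(\eta)$ is two dimensional and $\widehat\eta$ has no zeros. By Theorem \ref{conv}, the singularly continuous measure $\eta*\nu$ is R-spectral but not spectral.
\end{proof}

\begin{thebibliography}{DHSW}

\bibitem[Chr]{Chr} {\sc O. Christensen}, {\it An Introduction to Frames and Riesz Bases}, Birkh\"auser, Boston, 2003.

\bibitem[DHSW]{DHSW} {\sc D. Dutkay, D. Han, Q. Sun and E. Weber}, {\it On the Beurling dimension of exponential frames}, Adv. Math., 226 (2011), 285--297.

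\bibitem[DL]{DL} {\sc D. Dutkay and C.-K. Lai}, {\it Uniformity of measures with Fourier frames}, Adv. Math., 252 (2014), 684--707.

\bibitem[DLT]{DLT} {\sc J. de Dios Pont, L. Liehr and M. A. Taylor}, {\it Cantor measures with odd base do not admit Fourier frames}, arXiv:2607.08656.

\bibitem[Fa]{Fa} {\sc A.-H. Fan}, {\it Spectral measures on locally fields}, arXiv:1505.06230.

\bibitem[Fu]{Fu} {\sc B. Fuglede}, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal., 16 (1974), 101--121.

\bibitem[GL1]{GL1} {\sc J.-P. Gabardo and C.-K. Lai}, {\it Frames of multi-windowed exponentials on subsets of $\R^d$}, Appl. Comput. Harmon. Anal., 36 (2014), 461--472.

\bibitem[GL2]{GL2} {\sc J.-P. Gabardo and C.-K. Lai}, {\it Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution}, J. Fourier Anal. Appl., 20 (2014), 453--475.

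\bibitem[HLL]{HLL} {\sc X.-G. He, C.-K. Lai and K.-S. Lau}, {\it Exponential spectra in $L^2(\mu)$}, Appl. Comput. Harmon. Anal., 34 (2013), 327--338. Numbering as in arXiv:1110.1426.

\bibitem[JP1]{JP1} {\sc P. Jorgensen and S. Pedersen}, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math., 75 (1998), 185--228.

\bibitem[JP2]{JP2} {\sc P. Jorgensen and S. Pedersen}, {\it Spectral pairs in Cartesian coordinates}, J. Fourier Anal. Appl., 5 (1999), 285--302.

\bibitem[K]{K} {\sc M. Kolountzakis}, {\it Packing, tiling, orthogonality and completeness}, Bull. London Math. Soc., 32 (2000), 589--599. Numbering as in arXiv:math/9904066.

\bibitem[L]{L} {\sc C.-K. Lai}, {\it On Fourier frame of absolutely continuous measures}, J. Funct. Anal., 261 (2011), 2877--2889.

\bibitem[{\L}aW]{LaW} {\sc I. {\L}aba and Y. Wang}, {\it Some properties of spectral measures}, Appl. Comput. Harmon. Anal., 20 (2006), 149--157.

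\bibitem[Lan]{Lan} {\sc H. Landau}, {\it Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math., 117 (1967), 37--52.

\bibitem[Le]{Le} {\sc N. Lev}, {\it Fourier frames for singular measures and pure type phenomena}, Proc. Amer. Math. Soc., 146 (2018), 2883--2896.

\bibitem[Z]{Z} {\sc T. Zhou}, {\it Spectrality of convolution and product measures: a block decomposition approach}, arXiv:2610.33987.

\end{thebibliography}
\end{document}
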